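\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\co}{\colon\thinspace}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notations}[theorem]{Notations and Remarks}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{remark*}{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Isospectral Deformations of Alexandrov Spheres]{Isospectral Deformations of Alexandrov Spheres\\ in Every Dimension $n\ge 4$}
\author{Claude}
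\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $n\ge4$ we construct continuous families of isospectral, pairwise non-isometric Alexandrov spaces which are homeomorphic to the $n$-sphere and are not Riemannian orbifolds. In the same dimensions we obtain simply connected families with arbitrarily many parameters. The spaces arise by drilling tubes out of a space with a torus action and folding the resulting boundary components shut.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

A compact space can sometimes be deformed without changing any eigenvalue of its Laplacian. Gordon and Wilson \cite{GW} discovered this for solvmanifolds, and Sch\"uth \cite{Sch99} found the first simply connected examples. Isospectral deformations of metrics on $S^n$ were constructed by Gordon \cite{Gor01} for $n\ge8$ and by Sch\"uth \cite{Sch01} for $n=7$. The latter paper also contains isospectral pairs on $S^5$. For deformations of orbifolds see \cite{PS,Wei}.

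Compact Alexandrov spaces, with curvature bounded below, also have a Laplacian with discrete spectrum (\cite{KMS}). Engel and Weilandt \cite{EW} proved that in each even dimension $n\ge8$ there are continuous families of isospectral, pairwise non-isometric Alexandrov spaces which are neither Riemannian orbifolds nor products. Isospectral pairs involving non-orbifold quotients were later obtained by Adelstein and Sandoval \cite{AS} and by Tadman \cite{Tad}, for the Laplacian associated with a push-forward measure. We use the Hausdorff measure, as in \cite{EW}, and extend the theorem of Engel and Weilandt to all dimensions $n\ge4$, with control of the topology and of the number of parameters.

\begin{theorem*}
Let $n\ge4$.
\begin{enumerate}[(i)]
\item There is a continuous family of isospectral, pairwise non-isometric Alexandrov spaces, parametrized by a $2$-torus, all of which are homeomorphic to $S^n$.
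\item For every $q\ge1$ there is a continuous family of isospectral, pairwise non-isometric, compact, simply connected $n$-dimensional Alexandrov spaces, parametrized by a torus of dimension $2q+2$. If $n\ge5$, these spaces are not even homeomorphic to orbifolds.
\end{enumerate}
No member of these families is isometric to a Riemannian orbifold or to a non-trivial product of metric spaces.
\end{theorem*}

Both parts follow from Theorem \ref{thm:general}, which produces such families on a large class of spaces with an action of the $2$-torus. We are not aware of any published non-trivial isospectral deformation of a sphere of dimension less than seven, whether smooth, orbifold or Alexandrov.

Our intertwining operator is defined separately on each weight space of a torus action. This is the basic idea of the torus method (\cite{Gor94,Sch01,EW}). In our situation, however, the torus acts only on the space cut open along some hypersurfaces, and the deformation changes the way in which these are closed up. In this respect it is closer to the deformations by almost inner automorphisms in \cite{GW,DG,PS}.

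\begin{remark*}
In dimension one the spectrum determines the space. We do not settle whether non-trivial continuous isospectral families exist in dimensions two and three, and our method gives none there (see Remark \ref{rem:three}). The members of each of our families are locally isometric to each other. They have points of negative curvature, whereas the examples in \cite{EW} can be chosen positively curved.
\end{remark*}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Alexandrov Spaces}

By an \emph{Alexandrov space} we mean a compact, connected length space of finite Hausdorff dimension whose curvature is bounded below in the sense of triangle comparison. By compactness it suffices to find some lower bound near each point. We use the following standard facts (\cite[Chapter 10]{BBI}, \cite{BGP}).

Local lower curvature bounds exist on smooth Riemannian manifolds and on intervals, and they pass to products and to quotients by finite groups of isometries. The Euclidean cone over a round sphere of radius at most $1$ has non-negative curvature. Shortest paths in an Alexandrov space do not branch: two unit speed shortest paths of equal length which share a non-trivial initial segment coincide.

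Let $X$ be an $n$-dimensional Alexandrov space with Hausdorff measure $\mathcal H^n$. A point is called \emph{smooth} if it has a neighbourhood isometric to an open subset of a smooth Riemannian manifold without boundary. Isometries are smooth on the set of smooth points, by the Myers--Steenrod theorem. With $\omega_n$ the volume of the unit ball in $\R^n$, the \emph{density} at $x\in X$ is
\[\Theta(x):=\lim_{\varepsilon\to0}\frac{\mathcal H^n(B_\varepsilon(x))}{\omega_n\varepsilon^n}.\]
The Bishop--Gromov inequality shows that this limit exists and that $\inf_X\Theta>0$. At a point of a Riemannian orbifold with local group $\Gamma$ we have $\Theta=1/|\Gamma|$.

We call a map a \emph{local isometry} if it preserves distances on some neighbourhood of each point.

\begin{lemma}\label{lem:continuation}
Let $X,X'$ be Alexandrov spaces and let $U\subset X$ be open and connected. Two local isometries $F,G\co U\to X'$ which agree on a non-empty open set are equal.
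\end{lemma}

\begin{proof}
Let $\Omega$ be the interior of $\{F=G\}$ and let $x\in U$ lie in the closure of $\Omega$. Choose $\varepsilon>0$ such that $B_{3\varepsilon}(x)\subset U$ and both maps preserve distances on this ball. Fix $p\in\Omega\cap B_\varepsilon(x)$. A shortest path $\gamma$ from $p$ to any other point $p'\in B_\varepsilon(x)$ stays in $B_{3\varepsilon}(x)$. Hence $F\circ\gamma$ and $G\circ\gamma$ are shortest paths of equal length with a common initial segment, and so $F(p')=G(p')$. Thus $x\in\Omega$, and $\Omega$ is open and closed in $U$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Laplacian}

All functions are complex-valued, and all integrals refer to the Hausdorff measure. A Lipschitz function $u$ on an Alexandrov space $X$ has a gradient almost everywhere. We put $\E(u):=\int_X|\nabla u|^2$ and let $H^1(X)$ be the completion of the space of Lipschitz functions in the norm $(\|u\|_{L^2}^2+\E(u))^{1/2}$.

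By \cite{KMS}, $H^1(X)$ embeds compactly into $L^2(X)$. The \emph{Laplacian} is the self-adjoint operator associated with the closed form $(\E,H^1(X))$. Its spectrum is discrete, and two spaces are \emph{isospectral} if they have the same eigenvalues with the same multiplicities. This is the case whenever some unitary map $L^2(X)\to L^2(X')$ takes $H^1(X)$ onto $H^1(X')$ and preserves $\E$.

Lipschitz partitions of unity show that membership in $H^1$ is a local property. Near smooth points it has its usual meaning. In the examples of the main theorem the non-smooth points form a closed, finite union of conical strata of codimension at least two. Such a set has capacity zero, so that $H^1(X)$ is also the Sobolev space of the regular part, which is the description used in \cite{EW}.

From now on $T:=\R^2/\Z^2$, and $\exp\co\R^2\to T$ is the projection. We write $\mu\cdot Z$ for the standard inner product on $\R^2$. A function $u$ on a $T$-space has \emph{weight} $\mu\in\Z^2$ if
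\[u\circ\exp(Z)=e^{2\pi i\,\mu\cdot Z}\,u\qquad\text{for all }Z\in\R^2.\]
If $T$ acts isometrically on an Alexandrov space $N$, each $u\in L^2(N)$ is an orthogonal sum $\sum_\mu u_\mu$ with $u_\mu$ of weight $\mu$.

\begin{lemma}\label{lem:multiplier}
For $u\in H^1(N)$ the series $\sum_\mu u_\mu$ converges in $H^1(N)$. Moreover, for an arbitrary function $c\co\Z^2\to S^1\subset\C$, the unitary operator
\[U_c\co L^2(N)\to L^2(N),\qquad U_cu:=\sum_\mu c(\mu)u_\mu,\]
maps $H^1(N)$ onto itself and preserves $\E$.
\end{lemma}

\begin{proof}
The eigenspaces of the Laplacian are finite-dimensional representations of $T$. So there is an orthonormal basis $(\phi_k)$ of eigenfunctions, with eigenvalues $\lambda_k$, such that each $\phi_k$ has a weight. A function $u=\sum a_k\phi_k$ lies in $H^1(N)$ if and only if $\sum\lambda_k|a_k|^2$ is finite, and then this sum equals $\E(u)$. The $u_\mu$ are obtained by grouping the terms of this expansion, and $U_c$ does not change the numbers $|a_k|$.
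\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A Torus Method for Folded Spaces}\label{sec:method}

Let $T$ act isometrically on an $n$-dimensional Alexandrov space $N$. Assume that $N$ contains pairwise disjoint, open, invariant \emph{collars} $\Sigma_j\times[0,1)$, $j=1,\dots,l$. By this we mean that $\Sigma_j$ is a closed, connected Riemannian manifold, that the metric of $N$ is locally the product metric on the collar, and that $T$ acts only on the first factor. We identify $\Sigma_j$ with $\Sigma_j\times\{0\}$ and denote the second coordinate by $\rho$. The open set $N^\circ:=N\setminus\bigcup_j\Sigma_j$ is dense and connected.

\begin{definition}
Let $(e,f)$ be a basis of the lattice $\Z^2$. A \emph{fold of type $(e,f)$} on $\Sigma_j$ is an isometric involution $\tau$ of $\Sigma_j$ such that
\begin{equation}\label{eq:fold}
\tau\circ\exp(\alpha e+\beta f)=\exp(-\alpha e+\beta f)\circ\tau\qquad\text{for all }\alpha,\beta\in\R.
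\end{equation}
\end{definition}

Fix a fold $\tau_j$ of type $(e_j,f_j)$ on each $\Sigma_j$.

\begin{notations}\label{not:folds}\leavevmode
\begin{enumerate}[(i)]
\item For $t=(t_1,\dots,t_l)\in(\R/\Z)^l$ put $\tau_j^t:=\exp(t_je_j)\circ\tau_j$. By \eqref{eq:fold} this is again a fold of type $(e_j,f_j)$. Let $X_t$ be the length space obtained from $N$ by identifying $p$ with $\tau_j^t(p)$ for all $j$ and all $p\in\Sigma_j$. Let $\pi_t\co N\to X_t$ be the projection.

\item On $N^\circ$ the map $\pi_t$ is an injective local isometry onto an open set of full measure. The image of the $j$-th collar is the quotient of the Riemannian manifold $\Sigma_j\times(-1,1)$ by the isometric involution
\[\iota_j^t(p,\rho):=(\tau_j^t(p),-\rho).\]
Hence $X_t$ is an $n$-dimensional Alexandrov space.

\item Define a homomorphism $\delta\co T\to(\R/\Z)^l$ by
\[\delta(\exp Z):=(2\alpha_1,\dots,2\alpha_l),\qquad\text{where }Z=\alpha_je_j+\beta_jf_j.\]
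By \eqref{eq:fold} we have $\sigma\tau_j^t\sigma^{-1}=\tau_j^{t+\delta(\sigma)}$ for $\sigma\in T$. So $\sigma$ induces an isometry $X_t\to X_{t+\delta(\sigma)}$. The isometry class of $X_t$ therefore depends only on the image of $t$ in the torus
\[P:=(\R/\Z)^l/\delta(T).\]

\item Let $\chi\co[0,1]\to[0,1]$ be smooth, equal to $1$ near $0$ and equal to $0$ near $1$. For $s\in\R^l$ consider the homeomorphism of $N$ given by
\[(p,\rho)\mapsto\bigl(\exp(\tfrac12\chi(\rho)s_je_j)\,p,\ \rho\bigr)\]
on the $j$-th collar and by the identity elsewhere. It conjugates $\tau_j^t$ to $\tau_j^{t+s}$. This map and its inverse increase lengths by a factor of at most $1+C|s|$, with $C$ independent of $s$. Hence it induces a $(1+C|s|)$-bi-Lipschitz homeomorphism $X_t\to X_{t+s}$. Thus the $X_t$ are mutually homeomorphic, and they form a \emph{continuous family} over $P$ with respect to the Lipschitz distance, and hence also the Gromov--Hausdorff distance.

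\item Let $R_j$ be the linear involution of $\Z^2$ determined by
\[(R_j\mu)\cdot e_j=-\mu\cdot e_j,\qquad (R_j\mu)\cdot f_j=\mu\cdot f_j.\]
It fixes $\mu$ if and only if $\mu\cdot e_j=0$. Put
\[D_j:=\{\mu\in\Z^2;\ \mu\cdot e_j\ne0\text{ and }|R_j\mu|\le|\mu|\}.\]
\end{enumerate}
\end{notations}

On each collar we have the usual trace operator $\operatorname{tr}_j\co H^1(N)\to L^2(\Sigma_j)$. It is bounded and $T$-equivariant.

\begin{lemma}\label{lem:sobolev}
Pull-back by $\pi_t$ is a unitary map $L^2(X_t)\to L^2(N)$. It preserves $\E$ and takes $H^1(X_t)$ onto
\[H_t:=\{u\in H^1(N);\ (\operatorname{tr}_ju)\circ\tau_j^t=\operatorname{tr}_ju\text{ for }j=1,\dots,l\}.\]
\end{lemma}

\begin{proof}
The integrals are preserved by \ref{not:folds}(ii). For functions with compact support in $N^\circ$, the assertion about $H^1$ follows from the same remark. Using cut-off functions which depend only on $\rho$, we are left with functions $u$ with compact support in one collar.

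Lipschitz functions on $(\Sigma_j\times(-1,1))/\iota_j^t$ are the same as $\iota_j^t$-invariant Lipschitz functions on $\Sigma_j\times(-1,1)$. By averaging, the latter are dense in the invariant $H^1$-functions. So $u$ comes from $H^1(X_t)$ if and only if its invariant extension, given by $u(p,-\rho):=u(\tau_j^t(p),\rho)$ for $\rho>0$, lies in $H^1(\Sigma_j\times(-1,1))$. This holds if and only if $u$ is of class $H^1$ on the collar and the traces from the two sides of $\Sigma_j$ agree. These traces are $\operatorname{tr}_ju$ and $(\operatorname{tr}_ju)\circ\tau_j^t$.
\end{proof}

The proof of the next theorem combines two familiar arguments. One is a ping-pong argument. The other is the observation that magnetic phases on a tree can be removed by a gauge transformation.

\begin{theorem}\label{thm:isospectral}
If the sets $D_1,\dots,D_l$ are pairwise disjoint, then the Alexandrov spaces $X_t$, $t\in(\R/\Z)^l$, are mutually isospectral.
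\end{theorem}

\begin{proof}
Consider the graph with vertex set $\Z^2$ which has one edge labelled $j$ for each two-element orbit $\{\mu,R_j\mu\}$ of $R_j$. It has no loops, and distinct edges at a vertex have distinct labels. Suppose that it contains a cycle, where we also count a pair of parallel edges as a cycle. Let $\mu$ be a vertex of maximal norm on this cycle, and let $j\ne j'$ be the labels of the two edges of the cycle at $\mu$. Then $\mu\in D_j\cap D_{j'}$, contrary to the assumption. Hence every component of the graph is a tree.

Fix $t$. We claim that there is a function $c\co\Z^2\to S^1$ with
\begin{equation}\label{eq:gauge}
c(R_j\mu)=e^{2\pi i\,t_j\,\mu\cdot e_j}\,c(\mu)\qquad\text{for all }\mu\in\Z^2,\ j=1,\dots,l.
\end{equation}
If $\mu\cdot e_j=0$, this equation holds automatically. Otherwise the equations for $(j,\mu)$ and $(j,R_j\mu)$ are equivalent, because $(R_j\mu)\cdot e_j=-\mu\cdot e_j$. So \eqref{eq:gauge} consists of one equation for each edge. We solve it by putting $c=1$ at one vertex of each tree and continuing along the unique paths from that vertex.

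Now let $u\in H^1(N)$, fix $j$ and write $v:=\operatorname{tr}_ju=\sum_\mu v_\mu$. We have
\[v_\mu\circ\tau_j^t=e^{2\pi i\,t_j\,\mu\cdot e_j}\,v_\mu\circ\tau_j,\]
and by \eqref{eq:fold} this function has weight $R_j\mu$. Therefore $v$ is $\tau_j^t$-invariant if and only if
\begin{equation}\label{eq:matching}
v_{R_j\mu}=e^{2\pi i\,t_j\,\mu\cdot e_j}\,v_\mu\circ\tau_j\qquad\text{for all }\mu\in\Z^2.
\end{equation}
By Lemma \ref{lem:multiplier} and the continuity and equivariance of the trace, $\operatorname{tr}_j(U_cu)$ has the components $c(\mu)v_\mu$. By \eqref{eq:gauge}, these satisfy \eqref{eq:matching} if and only if $v_{R_j\mu}=v_\mu\circ\tau_j$ for all $\mu$, that is, if and only if $v$ is $\tau_j$-invariant.

We conclude that $U_c(H_0)=H_t$. Since $U_c$ is unitary and preserves $\E$, Lemma \ref{lem:sobolev} shows that $X_0$ and $X_t$ are isospectral.
\end{proof}

\begin{remark}\label{rem:three}
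At least three collars are needed for a non-trivial deformation. Indeed, if $l\le2$, then $\delta$ is onto unless $l=2$ and $f_1=\pm f_2$. In that case every non-zero $\mu$ orthogonal to $f_1$ lies in $D_1\cap D_2$. For an effective action in dimension three the orbit space $N/T$ is one-dimensional, so there are at most two collars.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Examples}\label{sec:examples}

We now insert folds into a given $T$-space without changing its topology.

\begin{definition}\label{def:axis}
Let $T$ act isometrically on an $n$-dimensional Alexandrov space $Y$. A primitive vector $e\in\Z^2$ is an \emph{axis} of $Y$ if there is a smooth point with stabilizer $\exp(\R e)$ at which the normal space to the orbit is isomorphic to $\R^{n-3}\oplus\C$, with $\exp(\alpha e)$ acting by $(y,z)\mapsto(y,e^{2\pi i\alpha}z)$.
\end{definition}

For an effective action on a closed manifold this just says that the fixed point set of the circle $\exp(\R e)$ has a component of codimension two.

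\begin{theorem}\label{thm:general}
Let $Y$ be an Alexandrov space of dimension $n\ge4$ with an isometric $T$-action which has $k\ge2$ pairwise non-parallel axes. Then there is a continuous family of isospectral, pairwise non-isometric Alexandrov spaces homeomorphic to $Y$, parametrized by a torus of dimension $2k-2$. None of them is isometric to a Riemannian orbifold or to a product of two metric spaces with more than one point each.
\end{theorem}

We construct the family in Sections \ref{subsec:types} and \ref{subsec:construction} and deduce the theorem of the introduction in Section \ref{subsec:spheres}. The statements about non-isometry are proved in Section \ref{sec:nonisometry}.

\subsection{The types of the folds}\label{subsec:types}

For each of the $k$ axes $e$ choose $\hat e$ such that $(e,\hat e)$ is a basis of $\Z^2$. Given a positive integer $b$, let $(e_j,f_j)$, $j=1,\dots,l:=2k$, be the list of the bases
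\[(e,\,be+\hat e),\qquad(e,\,be-\hat e),\]
where $e$ runs through the $k$ axes.

\begin{lemma}\label{lem:types}
For large $b$ the sets $D_1,\dots,D_{2k}$ are pairwise disjoint. Moreover, $\dim P=2k-2$.
\end{lemma}

\begin{proof}
As $\det(e_j,f_j)=\pm1$, the vector $(\mu\cdot e_j)f_j-(\mu\cdot f_j)e_j$ is obtained from $\mu$ by a rotation through a right angle. Taking its squared norm for $\mu$ and for $R_j\mu$ gives
\[|R_j\mu|^2-|\mu|^2=4(\mu\cdot e_j)(\mu\cdot f_j)(e_j\cdot f_j).\]
For large $b$ all the numbers $e_j\cdot f_j$ are positive. The set belonging to $(e,be\pm\hat e)$ is then
\[\Bigl\{\mu\in\Z^2;\ \mu\cdot e\neq0\text{ and }\pm\frac{\mu\cdot\hat e}{\mu\cdot e}\le-b\Bigr\}.\]
So the two sets belonging to the same axis $e$ are disjoint, and their elements satisfy $0<|\mu\cdot e|\le|\hat e||\mu|/b$. For two non-parallel axes $e,e'$ there is $\eta>0$ with $|\mu\cdot e|+|\mu\cdot e'|\ge\eta|\mu|$ for all $\mu$. Hence the sets belonging to $e$ are disjoint from those belonging to $e'$ once $b>(|\hat e|+|\hat e'|)/\eta$.

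A vector in the kernel of the differential of $\delta$ is a multiple of every $f_j$. Since $be+\hat e$ and $be-\hat e$ are linearly independent, this kernel is zero and $\dim\delta(T)=2$.
\end{proof}

We fix such a $b$.

\subsection{Drilling and folding}\label{subsec:construction}

Consider a point as in Definition \ref{def:axis} for the axis $e_j$. Since $T$ is the direct product of the circles $\exp(\R e_j)$ and $\exp(\R f_j)$, the slice theorem gives arbitrarily small invariant neighbourhoods of its orbit which are diffeomorphic to $(\R^{n-3}\oplus\C)\times S^1$, with the action
\begin{equation}\label{eq:tube}
\exp(\alpha e_j+\beta f_j)(y,z,w)=(y,e^{2\pi i\alpha}z,e^{2\pi i\beta}w).
\end{equation}
The points with $z\ne0$ have trivial stabilizer. The points with $z=0$ are again as in Definition \ref{def:axis}, and because $n\ge4$ they fill infinitely many orbits.

We can therefore choose pairwise disjoint, open, invariant sets $V_1,\dots,V_{2k},W$ of smooth points of the following form. The set $V_j$ has coordinates as in \eqref{eq:tube}, and we write $x:=(y,z)\in\R^{n-1}$. The set $W$ is a tubular neighbourhood $\R^m\times T$ of a free orbit $O=\{0\}\times T$, where $m:=n-2\ge2$.

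Let $N$ be obtained from $Y$ by removing the subset $\{|x|<1\}$ from each $V_j$. It is compact. It is also connected, since the boundaries
\[\Sigma_j:=\{|x|=1\}=S^{n-2}\times S^1\]
are connected. We change the metric of $N$ inside the sets $V_j$ and $W$.

\medskip\noindent\emph{The metric on $V_j\cap N$.}
Put $\rho:=|x|-1$. Using an invariant cut-off function, choose a $T$-invariant Riemannian metric which equals $d\rho^2+g_{S^{n-2}}+g_{S^1}$ for $1\le|x|\le2$ and is the original one for $|x|\ge3$. This gives a collar, and by \eqref{eq:tube} the map
\[\tau_j(y,z,w):=(y,\bar z,w)\]
is a fold of type $(e_j,f_j)$ on $\Sigma_j$.

\medskip\noindent\emph{The metric on $W$.}
This modification plays no role for isospectrality. It creates a non-orbifold singularity and removes unwanted symmetries. Choose $a\in(0,1)$ such that
\begin{equation}\label{eq:a}
a^{m-1}\text{ is irrational},\qquad a^{m-1}<\min\{\tfrac12,\ \textstyle\inf_Y\Theta\}.
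\end{equation}
Let $(r,\xi)\in(0,\infty)\times S^{m-1}$ be polar coordinates on $\R^m$, with $\xi=(\xi_1,\dots,\xi_m)$. Let $g_S$ be the round metric on $S^{m-1}$, and let $g_T=d\vartheta_1^2+d\vartheta_2^2$ be the standard flat metric on $T$. Choose a smooth path $h_r$, $0<r\le3$, of $T$-invariant Riemannian metrics on $S^{m-1}\times T$ with the following properties:
\begin{itemize}
\item[(M1)] $h_r=a^2r^2g_S+g_T$ for $r\le1$.
\item[(M2)] The linear span of the $h_r$ with $r<3$ contains the symmetric tensors
\[g_S,\qquad \xi_1g_S,\ \dots,\ \xi_mg_S,\qquad d\xi_1\,d\vartheta_1,\qquad d\xi_1\,d\vartheta_2.\]
\item[(M3)] $h_r=e^{2A(r-2)}h_1$ for $r$ near $2$, where $A>1/a$ is a constant.
\end{itemize}
Such a path exists because the invariant metrics form a convex set. Indeed, $g_S$ lies in the span by (M1). For each of the other tensors $B$ in (M2), let the path pass through $h_1+\varepsilon B$, with $\varepsilon>0$ small, at some time in $(1,2)$.

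Now give $W\setminus O$ a smooth invariant metric which equals $dr^2+h_r$ for $r\le3$ and is the original one for $r\ge4$. By (M1), the resulting length metric is locally, near $O$, that of the product of the flat torus and the Euclidean cone over the sphere of radius $a$.

\medskip
With its new length metric $N$ has a lower curvature bound near every point. So it is an Alexandrov space with an isometric $T$-action, collars and folds as in Section \ref{sec:method}. By \ref{not:folds}, Theorem \ref{thm:isospectral} and Lemma \ref{lem:types}, the associated spaces $X_t$ form a continuous isospectral family over the $(2k-2)$-dimensional torus $P$.

\begin{lemma}\label{lem:topology}
Every $X_t$ is homeomorphic to $Y$.
\end{lemma}

\begin{proof}
By \ref{not:folds}(iv) we may take $t=0$. In $V_j$ write $x=(x',s)\in\R^{n-2}\times\R$ with $s=\operatorname{Im}z$, and put $\psi(x'):=\sqrt{\max\{1-|x'|^2,0\}}$. Then $V_j\cap N=\{|s|\ge\psi(x')\}$, and $\tau_j$ changes the sign of $s$. Define a map $V_j\cap N\to V_j$ by
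\[(x',s,w)\mapsto\Bigl(x',\ 2\operatorname{sgn}(s)\,\frac{|s|-\psi(x')}{2-\psi(x')},\ w\Bigr)\qquad\text{for }|s|\le2\]
and by the identity for $|s|\ge2$. This map is continuous and onto, and it is the identity outside a compact set. It identifies two distinct points precisely when they lie in $\Sigma_j$ and are interchanged by $\tau_j$.

Extending these maps by the identity, we get a continuous surjection $N\to Y$ with the same fibres as $\pi_0$. It induces a continuous bijection from the compact space $X_0$ to the Hausdorff space $Y$.
\end{proof}

\subsection{Spheres and connected sums}\label{subsec:spheres}

Let $T$ act on the round sphere $S^n\subset\C^2\times\R^{n-3}$ by rotating the two complex coordinates. Then $(1,0)$ and $(0,1)$ are axes, and Theorem \ref{thm:general} gives part (i) of the theorem in the introduction.

For part (ii) let $S^1$ act on $S^{n+1}\subset\C^3\times\R^{n-4}$ by scalar multiplication on $\C^3$, and put $Q:=S^1\backslash S^{n+1}$. This is an $n$-dimensional Alexandrov space (\cite[Proposition 10.2.4]{BBI}), homeomorphic to the $(n-4)$-fold suspension of $\CP^2$. For $n=8$ it underlies the lowest-dimensional examples of \cite{EW}.

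Put $\mu_*:=(1,0)$ and $\mu_p:=(p,1)$. For $p=1,\dots,q$ let $Q_p$ be the space $Q$ with the $T$-action induced by the weights $0,\mu_*,\mu_p$ on $\C^3$. The first two coordinate vectors of $\C^3$ give smooth fixed points $o_p^+,o_p^-\in Q_p$. The isotropy representations there are of the form $\C^2\oplus\R^{n-4}$, with trivial last summand. The weights on $\C^2$ are
\[\mu_*,\ \mu_p\quad\text{at }o_p^+,\qquad\qquad-\mu_*,\ \mu_{p-1}\quad\text{at }o_p^-.\]
Each of these pairs is a basis of $\Z^2$. Looking at points on the two coordinate lines of $\C^2$, we see that the primitive vectors orthogonal to $\mu_*$, $\mu_{p-1}$ or $\mu_p$ are axes of $Q_p$.

The isotropy representations at $o_p^+$ and $o_{p+1}^-$ are isomorphic over $\R$. So we can form the equivariant connected sum
\[Y:=Q_1\#\cdots\#Q_q\]
along small balls around these points, with smooth invariant metrics on the necks. The space $Y$ is simply connected by van Kampen's theorem. It has $q+2$ pairwise non-parallel axes, orthogonal to $\mu_*,\mu_0,\dots,\mu_q$. Theorem \ref{thm:general} gives a family parametrized by a torus of dimension $2q+2$.

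If $n\ge5$, then $Y$ has a point with a neighbourhood homeomorphic to the product of $\R^{n-5}$ and the open cone over $\CP^2$, the point lying over the vertex. Its rational local homology is non-zero in the two degrees $n-2$ and $n$. In contrast, the rational local homology at the origin of a finite linear quotient $\R^d/\Gamma$ is the $\Gamma$-invariant part of $H_*(\R^d,\R^d\setminus\{0\};\Q)$, which is non-zero in at most one degree. Hence $Y$ is not homeomorphic to an orbifold, and part (ii) follows.

\begin{remark}
Theorem \ref{thm:general} also applies to $S^2\times S^2$, to $\CP^d$ for $d\ge2$, to closed balls of dimension at least four, and to $M\times S^3$ for every closed, connected manifold $M$ of positive dimension. In each case the metric is changed only in an arbitrarily small neighbourhood of finitely many orbits.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Non-isometry}\label{sec:nonisometry}

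We keep the notation of Section \ref{subsec:construction}. Via $\pi_t$ we regard $W$, and in particular $O$, as a subset of each $X_t$.

\subsection{Orbifolds and products}

By (M1) the density of $X_t$ at the points of $O$ is $a^{m-1}$. It is $\frac12$ at the images of the fixed points of the folds, and it is $1$ at all other points coming from $W$ or from one of the $V_j$. Everywhere else it is the density of $Y$. Hence \eqref{eq:a} gives
\begin{equation}\label{eq:O}
O=\{p\in X_t;\ \Theta(p)=a^{m-1}\}.
\end{equation}

\begin{proposition}\label{prop:notproduct}
No $X_t$ is isometric to a Riemannian orbifold or to a product of two metric spaces with more than one point each.
\end{proposition}

\begin{proof}
The first claim holds because $a^{m-1}$ is irrational.

The factors of a geodesic product space are geodesic. So in a non-trivial geodesic product every point is a corner of an isometrically embedded, non-degenerate Euclidean rectangle. On the other hand, $h_1$ has sectional curvature at most $a^{-2}$. By (M3) and the curvature formula for warped products, all sectional curvatures of $X_t$ at a point of $W$ with $r=2$ are at most $a^{-2}-A^2<0$. A small ball around such a point is a $\mathrm{CAT}(\kappa)$ space for some $\kappa<0$, and so contains no Euclidean rectangle.
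\end{proof}

\subsection{Isometries between members of the family}

\begin{lemma}\label{lem:marker}
Every isometry $F\co X_t\to X_s$ agrees on $\{r<3\}\subset W$ with the action of some $\sigma\in T$.
\end{lemma}

\begin{proof}
By \eqref{eq:O} we have $F(O)=O$. In both spaces $\{r<3\}$ is the open $3$-neighbourhood of $O$, and on it $r$ is the distance from $O$. So $F$ restricts to a smooth isometry of $\{0<r<3\}$ which preserves $r$, and hence also its gradient $\partial_r$. It follows that $F(r,p)=(r,\Phi(p))$ for a diffeomorphism $\Phi$ of $S^{m-1}\times T$ with $\Phi^*h_r=h_r$ for all $r<3$.

Consequently $\Phi$ preserves each of the tensors in (M2). The invariance of $g_S$ and of $\xi_1g_S,\dots,\xi_mg_S$ gives $\xi\circ\Phi=\xi$. For $\nu=1,2$ the symmetric product of $d\xi_1$ and $\Phi^*d\vartheta_\nu-d\vartheta_\nu$ therefore vanishes. Since $d\xi_1\ne0$ on a dense set, we obtain $\Phi^*d\vartheta_\nu=d\vartheta_\nu$. As $S^{m-1}\times T$ is connected, $\Phi$ is the translation by an element $\sigma\in T$. By continuity $F=\sigma$ on $O$ as well.
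\end{proof}

\begin{proposition}\label{prop:nonisometry}
The spaces $X_t$ and $X_s$ are isometric if and only if $s-t\in\delta(T)$.
\end{proposition}

\begin{proof}
The condition is sufficient by \ref{not:folds}(iii). Conversely, let $F\co X_t\to X_s$ be an isometry, take $\sigma$ from Lemma \ref{lem:marker} and put $s':=s-\delta(\sigma)$. Composing $F$ with the isometry $X_s\to X_{s'}$ induced by $\sigma^{-1}$, we get an isometry $G\co X_t\to X_{s'}$ which is the identity on $\{r<3\}$.

The maps $G\circ\pi_t$ and $\pi_{s'}$ are local isometries on the connected open set $N^\circ$, and they agree on a non-empty open subset. By Lemma \ref{lem:continuation} they agree on $N^\circ$, and by continuity on $N$. In particular $\pi_t$ and $\pi_{s'}$ have the same fibres.

The fibres in $\Sigma_j$ are the orbits of the involutions $\tau_j^t$ and $\tau_j^{s'}$, respectively, so these involutions are equal. Thus $\exp((t_j-s_j')e_j)$ acts trivially on $\Sigma_j$, and \eqref{eq:tube} gives $t_j=s_j'$ in $\R/\Z$ for every $j$. Hence $s-t=\delta(\sigma)$.
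\end{proof}

Distinct points of $P$ therefore give non-isometric spaces. Together with Section \ref{subsec:construction} and Proposition \ref{prop:notproduct}, this completes the proof of Theorem \ref{thm:general}, and hence of the theorem in the introduction.

\end{document}
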